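# The Complexity of Verifying Progressing Networks over FIFO Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A middlebox is *progressing* if it never returns to a forwarding behaviour that it has abandoned. Learning switches and cache proxies are the standard examples. Alpernas et al. proved that safety of finite-state progressing networks is coNP-complete once the order of packets in channels is abstracted away. They left the problem open for the concrete, FIFO, semantics, under which safety of arbitrary networks is undecidable.

We settle this question. Safety of progressing networks under the FIFO semantics is decidable, and it is complete for the hyper-Ackermannian class $\mathrm{HAck}=\mathbf F_{\omega^\omega}$. In particular, it has no primitive recursive algorithm. The lower bound holds on a fixed topology with one three-state middlebox and three stateless ones, so that no run changes state more than twice. The second state change and the presence of forwarding loops are both necessary: without either of them, the problem is coNP-complete.

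## 1 Introduction

A middlebox is a network device whose treatment of a packet can depend on the traffic it has already seen. Many middleboxes only accumulate information. A learning switch records where hosts are located, a proxy records responses, and a hole-punching firewall records trusted hosts. In the absence of timeouts, such a device changes its state a bounded number of times, although it may process any number of packets.

Alpernas, Panda, Rabinovich, Sagiv, Shenker, Shoham and Velner [1] call these middleboxes *progressing*. In their model, middleboxes are finite-state, possibly nondeterministic, transducers connected by unbounded channels. The concrete semantics of a channel is first-in, first-out (FIFO). An abstract, *unordered*, semantics lets a channel deliver its packets in any order.

**The Verification Problem.** A middlebox reports a policy violation by aborting, and a network is *safe* if no run leads to an abort. Isolation between hosts is a typical property of this form. The unordered semantics is sound for safety, but it can report violations that no FIFO run exhibits. We study the exact problem, with FIFO channels.

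### 1.1 What is Decidable About Progressing Networks

Under the FIFO semantics, safety is undecidable for arbitrary networks. It is in PTIME for the subclass of *increasing* networks, where the two semantics agree [1]. Progressing networks lie between these classes, and their status is posed as an open question in [1, Section 8.2]. We are not aware of a later answer.

We show that the problem is decidable. Suppose that a run has at most $K$ state changes. Then at any moment at most $K+1$ pending packets will go on to cause a state change or the abort. The other packets cannot be ignored, because they must be processed before the packets behind them, and processing them creates more packets. However, their presence never helps to reach an abort. We may therefore let the channels insert such packets spontaneously without changing the answer, and reachability in channel systems with insertion errors is decidable.

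### 1.2 Complexity of FIFO Verification

The resulting algorithm is hyper-Ackermannian, and we show that this is optimal. The classification of [1] is thus completed as follows.

| Network class | Unordered semantics | FIFO semantics |
|---|---|---|
| Stateless, increasing | PTIME [1] | PTIME [1] |
| Progressing | coNP-complete [1] | **HAck-complete (Theorem 1)** |
| Arbitrary | EXPSPACE-complete [1] | undecidable [1] |

The obstacle to a lower bound is that almost the whole simulation has to take place in a single state. The control state of a simulated machine can be stored in one packet, and its channel contents in other packets. But a middlebox handles one packet at a time and remembers nothing between them, so it cannot compare the control packet with a data packet.

We make the comparison through timing. Packets that circulate in a FIFO queue and count their laps behave as a clock, provided that their counts are checked once, at the end of the run. With two such clocks, packets that never meet can be forced to agree on a letter.

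### 1.3 Main Results and Outline

The *depth* of a network, defined in Section 2, bounds the number of state changes in its runs. We prove the following.

- FIFO safety of progressing networks is decidable and HAck-complete. Hardness holds at depth two, with one host and four middleboxes (Theorem 1; Sections 3.1 and 4.1).
- For progressing networks without forwarding loops, the problem is coNP-complete (Theorem 2; Sections 3.2 and 4.2). In contrast, safety of arbitrary networks remains undecidable without forwarding loops [1, Theorem 1].
- For networks of depth at most one, the problem is coNP-complete (Theorem 3; Sections 3.2 and 4.3). Hence the depth in the first result cannot be lowered.

Section 5 compares these results with earlier work.

## 2 A Formal Model for Progressing Networks

In this section we recall the network model of [1], and the result on channel systems that our proofs use.

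### 2.1 Progressing Middleboxes

A *network* $\mathcal N=(H\cup M,E,P)$ is a finite undirected graph on hosts $H$ and middleboxes $M$, together with a finite set of packets $P=H\times H\times T$, where $T$ is a set of tags. Each host $h$ has a set $P_h\subseteq P$ of packets that it may send. The *ports* of a middlebox are its incident edges.

A middlebox $m$ has a finite set of states, an initial state, and a transition relation $\delta_m$. For a state $q$, a packet $p$ and a port $\mathit{pr}$, the set $\delta_m(q,(p,\mathit{pr}))$ consists of pairs $(o,q')$. Here $o$ is a set of (packet, port) pairs to be output, and $q'$ is the next state. If $\delta_m(q,(p,\mathit{pr}))$ is empty, then $m$ *aborts* on this input.

Finite-state progressing middleboxes have two normal forms [1, Lemmas 5 and 9], and we assume that the input is given in one of them:

1. an explicit transducer whose state graph has no cycles other than self-loops;
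2. a *syntactically progressing* program, that is, a loop-free guarded program whose state consists of finite relations, into which it may insert tuples but from which it never removes any.

As in [1], the arity of the relations is bounded by a constant. In the second form too, the only cycles in the state graph are self-loops. All our results hold for both forms.

**Depth.** The *depth* of a progressing middlebox is the largest number of state-changing transitions on a path from its initial state. An abort does not count as a state change. The depth of a network is the sum of the depths of its middleboxes. It is at most the total number of explicit states and of possible tuples, and hence polynomial in the size of the input. Networks of depth zero are stateless.

### 2.2 FIFO Semantics and Safety

Every edge gives two directed *channels*, each holding a finite sequence of packets. Channels that lead to hosts do not affect safety, so we disregard them and the packets sent on them. A *network state* lists the states of all middleboxes. A *configuration* consists of a network state and the contents of the channels. Initially the middleboxes are in their initial states and the channels are empty.

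There are two kinds of *steps*. In a host step, a host $h$ appends a packet of $P_h$ to one of its outgoing channels. In a middlebox step, a middlebox removes the first packet of one of its incoming channels. It then either aborts, or takes a transition and appends the outputs to its outgoing channels.

If one step outputs several packets on the same port, one may either fix their order or allow every order. Our upper bounds hold under both conventions, and our lower bounds do not use such steps.

A *violating run* is a finite sequence of steps from the initial configuration in which the last step, and no other, aborts. A network is *safe* if it has no violating run. *FIFO safety* is the problem of deciding whether a given network is safe.

**Forwarding Loops.** Give each packet sent by a host a fresh identifier, and let the outputs of a middlebox step inherit the identifier of its input. Following [1, Section 2.4], a network has a *forwarding loop* if in some run a middlebox receives the same identifier twice. Otherwise we call the network *loop-free*.

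### 2.3 Channel Systems with Insertion Errors

Let $F_\alpha$ be the fast-growing functions, of which $F_\omega$ is a version of Ackermann's function. The class HAck consists of the problems decidable in time $F_{\omega^\omega}(g(n))$ for some multiply-recursive function $g$. It is closed under complement and under multiply-recursive reductions, and hardness is defined with respect to these reductions. No HAck-hard problem is decidable in multiply-recursive time, and in particular none is primitive recursive [11].

A *channel system* $S=(Q,C,\Sigma,\Delta,q_0,F)$ is a finite automaton with states $Q$, transitions $\Delta$, initial state $q_0$ and final states $F$. Each transition is labelled by a write $c!a$ or a read $c?a$, where $c\in C$ is a FIFO channel and $a\in\Sigma$. Under the *lossy* semantics, letters may vanish from the channels at any time.

**Lemma 1** ([2, 7, 12]; see also [11]). *The following problem is HAck-complete: given a lossy channel system and two states $q,q'$, decide whether it can go from $q$ with empty channels to $q'$ with empty channels. Hardness holds for systems with one channel.*

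We use the dual semantics, in which letters may appear spontaneously [6]. Call a path $\tau_1\dots\tau_L$ from $q_0$ to a state of $F$ *accepting* if there is a map $\mu$ from its write positions to its read positions such that:

- **(M1)** if $\tau_i$ is labelled $c!a$, then $\mu(i)>i$ and $\tau_{\mu(i)}$ is labelled $c?a$;
- **(M2)** if $i<i'$ are positions of writes on the same channel, then $\mu(i)<\mu(i')$.

We call $\mu$ a *matching*. It is necessarily injective. Reads outside its image correspond to insertion errors. The next lemma is the known duality between losses and insertions, used for example in [10].

**Lemma 2.** *Deciding whether a channel system has an accepting path is HAck-complete. Hardness holds for one-channel systems in which, along every path, any two successive writes write different letters.*

*Proof.* A path can be executed under the lossy semantics, starting and ending with empty channels, exactly when its reads can be assigned to earlier writes of the same letter on the same channel, in a strictly order-preserving way on each channel. Reversing all transitions and exchanging reads with writes turns this condition into (M1) and (M2), and conversely. Final states can be treated one at a time. So Lemma 1 gives completeness, with hardness for one channel.

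For the last restriction, add to the state a bit $b$ that flips at every write, and write $(a,b)$ instead of $a$. Replace each read of $a$ by two transitions, reading $(a,0)$ and $(a,1)$. An accepting path of the new system projects to an accepting path of the old one. Conversely, an accepting path of the old system lifts to the new one, by giving each matched read the bit of its write. ∎

## 3 Lower Bounds on Complexity of Safety w.r.t. the FIFO Semantics

A *reflector* is a stateless middlebox with one port, which sends every packet back unchanged. Reflectors also appear in the undecidability proof of [1].

If a reflector is attached to $m$, the packets that $m$ has sent to it and not yet received back form a *queue*. The middlebox $m$ can receive only the oldest of them, and it can always do so, after a step of the reflector if necessary. For networks made of one middlebox $m$, its reflectors and a host, we therefore describe runs by listing only the steps of $m$.

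### 3.1 FIFO Safety in Progressing Networks is HAck-hard

Fix a one-channel system $S$ with the restriction of Lemma 2. Rename its letters so that $\Sigma=\{1,\dots,\ell-2\}$, with $\ell\ge3$. For a transition $\tau$, put

$$
\rho(\tau)=\begin{cases}a&\text{if $\tau$ reads $a$,}\\ \ell-1&\text{if $\tau$ is a write.}\end{cases}
$$

**The Network.** The network $\mathcal N_S$ has a middlebox $m$ connected to one host and to three reflectors, whose queues are called $A$, $B$ and $D$. The queue $D$ represents the channel of $S$, and $A$ and $B$ serve as clocks. Since there is one host, we identify a packet with its tag. The tags are:

- *plain* packets $\langle i\rangle$, for $0\le i<\ell$;
- *control* packets $\langle q,0\rangle$, for $q\in Q$, and $\langle\tau,i\rangle$, for $\tau\in\Delta$ and $1\le i<\ell$;
- *data* packets $a\in\Sigma$;
- a marker $\#$, and a packet $\mathsf{start}$, which is the only packet the host sends.

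The last component of a plain or control packet is its *stamp*. Arithmetic on stamps is modulo $\ell$. Each transition $\tau$ from $q$ to $q'$ contributes the following chain to a *successor* relation on control packets:

$$
\langle q,0\rangle\to\langle\tau,1\rangle\to\dots\to\langle\tau,\ell-1\rangle\to\langle q',0\rangle .
$$

Passing to a successor always increases the stamp by one.

The states of $m$ are $\mathsf{work}$, which is initial, $\mathsf{audit}$ and $\mathsf{dead}$. In state $\mathsf{work}$ it has the following transitions. Only R6 changes the state.

| Rule | Input | Action |
|---|---|---|
| R1 | $\mathsf{start}$ from the host | Send $\langle q_0,0\rangle$ on $A$. |
| R2 | $\langle i\rangle$ from $A$ | Send $\langle i+1\rangle$ on $A$. |
| R3 | $\langle i\rangle$ from $B$ | Send $\langle i+1\rangle$ on $B$. If $i=\ell-1$, also send $\langle0\rangle$ on $A$. |
| R4 | $a\in\Sigma$ from $D$ | Send $\langle a\rangle$ on $A$ and $\langle\ell-a\rangle$ on $B$. |
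| R5 | a control packet from $A$ | Send one of its successors on $A$. If this successor is $\langle\tau,\rho(\tau)\rangle$, also send $\langle\ell-\rho(\tau)\rangle$ on $B$, and if moreover $\tau$ writes $a$, send $a$ on $D$. |
| R6 | $\langle q,0\rangle$ from $A$, with $q\in F$ | Send $\#$ on $A$ and move to $\mathsf{audit}$. |

The choice of successor in R5, and the choice between R5 and R6, are nondeterministic.

In state $\mathsf{audit}$, the middlebox drops $\langle0\rangle$ when it arrives from $A$ or $B$. On $\#$ from $A$ it sends $\#$ on $B$. On $\#$ from $B$ it sends $\#$ on $D$. On $\#$ from $D$ it aborts.

In both states, any input to which no rule applies is dropped and moves $m$ to $\mathsf{dead}$. In state $\mathsf{dead}$, all inputs are dropped and the state is kept. Thus $\mathcal N_S$ is progressing, has depth two, and can be built in polynomial time. No step sends more than one packet on the same queue.

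**Lemma 3.** *If $S$ has an accepting path, then $\mathcal N_S$ is unsafe.*

*Proof.* Let $\tau_1\dots\tau_L$ be accepting with matching $\mu$, and let $q_j$ be the state reached after $\tau_j$. For $j=0,\dots,L$ we reach a configuration in which $m$ is in state $\mathsf{work}$ and:

- $A$ holds $\langle q_j,0\rangle$ at its head, followed only by packets $\langle0\rangle$;
- $B$ holds only packets $\langle0\rangle$;
- $D$ holds, in order, the letters written at the positions $i\le j$ with $\mu(i)>j$.

For $j=0$, apply R1 once. For the inductive step, put $a=\rho(\tau_j)$. To *rotate* a queue is to receive exactly the packets that it currently holds. Starting from the configuration for $j-1$, proceed as follows.

1. Rotate $B$ exactly $\ell-a$ times. All its stamps become $\ell-a$. Since $\ell-a<\ell$, nothing is sent on $A$.
2. Rotate $A$ exactly $a$ times, choosing the successors that belong to $\tau_j$. All its stamps become $a$. In the last rotation, R5 appends $\langle\ell-a\rangle$ to $B$ and, if $\tau_j$ is a write, appends the written letter to $D$.
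3. If $j$ is in the image of $\mu$, then by (M1) and (M2) the head of $D$ is the letter matched with $j$, which is $a$. In this case receive it by R4. The new packets on $A$ and $B$ have stamps $a$ and $\ell-a$, like those already there.
4. Rotate $A$ another $\ell-a$ times. All its stamps become $0$, and the control packet becomes $\langle q_j,0\rangle$.
5. Rotate $B$ another $a$ times. All its stamps become $0$. The last rotation appends packets $\langle0\rangle$ to $A$.

A rotation preserves the order of a queue, and new packets join its tail. So the control packet is again at the head of $A$, and the invariant holds for $j$.

For $j=L$, the queue $D$ is empty and $q_L\in F$. Apply R6, and then empty $A$, $B$ and $D$ in this order. Only $\langle0\rangle$ and $\#$ are received, and the last step aborts. ∎

For the converse we must deal with arbitrary schedules, including those in which the host sends $\mathsf{start}$ many times. Fix a violating run of $\mathcal N_S$ and number the steps of $m$ in it. The state $\mathsf{dead}$ is never entered. Hence there is an $n$ such that steps $1,\dots,n$ use R1–R5 and step $n+1$ uses R6.

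From then on, the only packet that $m$ sends is the marker. It passes through $A$, $B$ and $D$, and on each queue it is behind all the other packets. So every packet pending on a queue after step $n$ is received either by R6 or in state $\mathsf{audit}$. Since none of them leads to $\mathsf{dead}$, we obtain:

> **(A)** After step $n$, the queue $D$ is empty and all packets on $A$ and $B$ have stamp $0$.

The next lemma shows that this single check constrains the stamps throughout the run.

**Lemma 4.** *For each $X\in\{A,B\}$ there is a nondecreasing function $\kappa_X:\{1,\dots,n\}\to\mathbb Z_{\le0}$ such that, for every step $s\le n$ that sends a packet on $X$:*

1. *if this packet is received at a step $s'\le n$, then $\kappa_X(s')=\kappa_X(s)+1$, and otherwise $\kappa_X(s)=0$;*
2. *the stamp of this packet is congruent to $\kappa_X(s)$ modulo $\ell$.*

*Proof.* For $t\le n$, consider the first packet sent on $X$ during steps $t,\dots,n$. Let $f(t)$ be the step at which it is received. If there is no such packet, or if it is not received by step $n$, put $f(t)=\infty$. Then $f(t)>t$, and $f$ is nondecreasing because $X$ is FIFO. Define, by downward recursion on $t$,

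$$
\kappa_X(t)=\begin{cases}0&\text{if }f(t)=\infty,\\ \kappa_X(f(t))-1&\text{otherwise.}\end{cases}
$$

We show by downward induction on $t$ that $\kappa_X(t)\le\kappa_X(t')$ for all $t'\ge t$. If $f(t')=\infty$, this holds because $\kappa_X(t')=0$. Otherwise $t<f(t)\le f(t')\le n$, and the induction hypothesis gives $\kappa_X(f(t))\le\kappa_X(f(t'))$, as required.

A step sends at most one packet on $X$, so item 1 follows from the definition.

Item 2 is proved by downward induction on $s$. If the packet is pending after step $n$, then its stamp is $0$ by (A), and $\kappa_X(s)=0$. Otherwise it is received at a step $s'\le n$ by R2, R3 or R5. That step sends on $X$ a packet whose stamp is larger by one. By the induction hypothesis, this stamp is congruent to $\kappa_X(s')=\kappa_X(s)+1$. ∎

The *round* of a step $t\le n$ is $\lfloor\kappa_A(t)/\ell\rfloor$. For $1\le a<\ell$, a step *announces* $a$ if it sends a packet with stamp $a$ on $A$ and a packet with stamp $\ell-a$ on $B$. Thus a step that receives the data packet $a$ announces $a$, and a step that sends $\langle\tau,\rho(\tau)\rangle$ announces $\rho(\tau)$.

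**Lemma 5.** *Any two announcements made in the same round have the same value.*

*Proof.* Let steps $s<t$ of round $k$ announce $a$ and $b$. By Lemma 4,

$$
k\ell+a=\kappa_A(s)\le\kappa_A(t)=k\ell+b .
$$

Suppose that $a<b$. The difference $\kappa_B(t)-\kappa_B(s)$ is nonnegative and congruent to $a-b$ modulo $\ell$. It is therefore at least $\ell+a-b$, which exceeds $a$. Thus

$$
\kappa_B(s)+a<\kappa_B(t)\le0. \tag{1}
$$

Put $u_0=s$, and for $j<a$ let $u_{j+1}$ be the step that receives the packet sent on $B$ at step $u_j$. By (1) and item 1 of Lemma 4, these steps exist, are at most $n$, and satisfy $\kappa_B(u_j)=\kappa_B(s)+j$. Since $\kappa_B$ is nondecreasing, (1) also gives $s<u_a<t$.

The steps $u_1,\dots,u_a$ use R3, and $u_a$ sends on $B$ the stamp $(\ell-a)+a\equiv0$. Hence $u_a$ also sends $\langle0\rangle$ on $A$, and so $\kappa_A(u_a)$ is a multiple of $\ell$. But $s<u_a<t$ implies

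$$
k\ell<k\ell+a\le\kappa_A(u_a)\le k\ell+b<(k+1)\ell ,
$$

a contradiction. Therefore $a=b$. ∎

**Lemma 6.** *If $\mathcal N_S$ is unsafe, then $S$ has an accepting path.*

*Proof.* We keep the violating run fixed above. Control packets are created only by R1 and R5. Trace back the control packet received at step $n+1$. This gives steps

$$
t_0<t_1<\dots<t_{L\ell}\le n ,
$$

where $t_0$ uses R1 and each later step receives the control packet sent by its predecessor. By the definition of the successor relation, these packets spell a path $\tau_1\dots\tau_L$ from $q_0$ to a state of $F$. The last of them is pending after step $n$, so Lemma 4 gives $\kappa_A(t_j)=j-L\ell$.

For $1\le i\le L$, put $s_i=t_{(i-1)\ell+\rho(\tau_i)}$. This step announces $\rho(\tau_i)$ and lies in round $i-1-L$. So $s_1,\dots,s_L$ lie in the rounds $-L,\dots,-1$, in this order.

Suppose that $\tau_i$ writes $a$. Then $s_i$ sends $a$ on $D$. By (A), this packet is received at a step $r_i$ with $s_i<r_i\le n$, and $r_i$ announces $a$. Since $\kappa_A(r_i)\equiv a\not\equiv0\pmod\ell$, we have $\kappa_A(s_i)\le\kappa_A(r_i)<0$. Hence $r_i$ lies in the round of $s_j$ for a unique $j$ with $i\le j\le L$. Define $\mu(i)=j$.

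By Lemma 5, $\rho(\tau_j)=a$. As $a\ne\ell-1$, the transition $\tau_j$ reads $a$. In particular $j\ne i$, and (M1) holds.

Let $i<i'$ be successive write positions. Since $D$ is FIFO, $r_i<r_{i'}$. Since $\kappa_A$ is nondecreasing, $\mu(i)\le\mu(i')$. The letters written at $i$ and $i'$ differ, so (M1) excludes equality. This proves (M2). ∎

Combining Lemmas 2, 3 and 6, and using that HAck is closed under complement, we obtain the lower bound.

**Lemma 7.** *FIFO safety is HAck-hard for progressing networks of depth two that consist of one host, one three-state middlebox and three reflectors.*

*Remark 1.* The middlebox $m$ has a syntactically progressing program of polynomial size and depth two, which inserts the constants $\mathsf{audit}$ and $\mathsf{dead}$ into a unary relation. The lower bound also holds for isolation: replace the abort by sending a packet to an additional host, and ask whether this host can receive anything.

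### 3.2 FIFO Safety in Loop-Free and in Depth-One Networks is coNP-hard

Both reductions start from a CNF formula $\varphi$ with variables $y_1,\dots,y_r$ and nonempty clauses numbered $1,\dots,k$. They build a network that is unsafe exactly when $\varphi$ is satisfiable. The state graphs used are trees with self-loops, so the middleboxes can also be written as programs that insert each visited state into a relation.

**Lemma 8.** *FIFO safety of loop-free progressing networks is coNP-hard, even for deterministic middleboxes.*

*Proof.* Arrange a host and middleboxes $m_1,\dots,m_r,m'$ in a line. Packets are only forwarded away from the host, so the network is loop-free. The host sends the tags $(j,\lambda)$, where $\lambda$ is a literal of clause $j$.

The middlebox $m_i$ stores a value for $y_i$, initially unset. It forwards every packet whose literal concerns another variable. On a literal $\lambda$ of $y_i$, if the value is unset, it sets the value so that $\lambda$ is true. It then forwards the packet if $\lambda$ is true, and drops it otherwise.

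The middlebox $m'$ has states $1,\dots,k$ and starts in state $1$. On $(j,\lambda)$ in state $j$, it moves to $j+1$, or aborts if $j=k$. It ignores all other inputs.

If $m'$ aborts, then the stored values satisfy every clause. Conversely, given a satisfying assignment, the host causes an abort by sending one true literal for each clause, in order. ∎

**Lemma 9.** *FIFO safety of progressing networks of depth one is coNP-hard.*

*Proof.* Connect a middlebox $m$ to a host and to reflectors that provide one queue for each literal and one further queue $O$. The tags are $v_1,\dots,v_r$, $c_1,\dots,c_{k+1}$ and $\bot$, and we write $v_{r+1}$ for $c_1$. The host sends only $v_1$. In its initial state, $m$ acts as follows.

- On $v_i$ with $i\le r$, it chooses one literal of $y_i$ to be false. It sends $\bot$ on the queue of that literal and $v_{i+1}$ on $O$.
- On $c_j$ with $j\le k$, it chooses a literal of clause $j$ and sends $c_{j+1}$ on its queue.
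- On $c_{k+1}$ it aborts.
- On $\bot$ it moves to a second state, in which it drops all packets forever.

Given a satisfying assignment, send $v_1$ once, follow the assignment, choose a true literal in each clause, and never deliver $\bot$. This run aborts.

Conversely, trace the packet that causes an abort back to the host. The choices along this chain define an assignment and select a literal in each clause. If a selected literal were false, the packet sent on its queue would be behind a packet $\bot$. Then $m$ would enter its second state before the abort, which is impossible. So the assignment satisfies $\varphi$. ∎

## 4 Upper Bounds on Complexity of Safety w.r.t. the FIFO Semantics

We call an individual occurrence of a packet in a run a *copy*. A step is a *child* of another step if it consumes a copy that the other produced. Every middlebox step consumes exactly one copy, so the steps of a run form a forest whose roots are the host steps. A step is *critical* if it aborts or changes the state of a middlebox.

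**Marked Packets.** A *marking* of a run declares each copy marked or unmarked, subject to the following rule.

> **(★)** A step that consumes an unmarked copy is not critical, and it produces only unmarked copies.

Marked copies play the role of the *active packets* of [1, Section 6.2], and the next lemma adapts the bound proved there. The difference lies in the remaining packets. Under the unordered semantics they can stay in the channels forever, whereas here they may have to be processed.

**Lemma 10.** *A violating run with at most $K$ state changes has a marking in which every marked copy is consumed, and at most $K+1$ marked copies are pending in each configuration.*

*Proof.* Mark a copy if it is consumed by a step whose subtree, including the step itself, contains a critical step. Then (★) holds and every marked copy is consumed.

Fix a configuration, and consider the steps that consume the marked copies pending in it. These steps all come after the configuration, while their proper ancestors all come before it. So none of them is an ancestor of another, and their subtrees are disjoint. Each of these subtrees contains one of the at most $K+1$ critical steps. ∎

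**Lemma 11.** *Let $X$ be a set of copies in a run, such that every step consuming a copy in $X$ is not critical and produces only copies in $X$. Erase the copies in $X$ from all configurations, and omit the steps that consume them. Then every remaining middlebox step starts in the same network state as before, and finds its input at the head of its channel.*

*Proof.* An omitted step changes no state, and neither consumes nor produces a copy outside $X$. A copy outside $X$ that is at the head of a channel stays at the head when other copies are erased. ∎

### 4.1 FIFO Safety of Progressing Networks is in HAck

Let $\mathcal N$ have depth at most $K$. We construct a channel system $S_{\mathcal N}$ with the same channels as $\mathcal N$. Its alphabet contains a marked and an unmarked version of each packet.

**States.** The main states are the pairs $(\sigma,k)$, where $\sigma$ is a network state and $0\le k\le K+1$. The number $k$ counts marked packets. The initial state consists of the initial network state and $k=0$. There is one final state $q_f$, and there are intermediate states inside the paths described next.

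**Transitions.** Consider a step that $\mathcal N$ could take in network state $\sigma$ if its input, when it has one, were at the head of the channel. Consider also a choice of marks for its input and outputs that obeys (★). For each such step and choice we add paths with fresh intermediate states, called *blocks*.

- Suppose that the step does not abort and leads to $\sigma'$. Let $d$ be the number of marked outputs minus the number of marked inputs. Whenever $k$ and $k+d$ both lie in $\{0,\dots,K+1\}$, there is a block from $(\sigma,k)$ to $(\sigma',k+d)$. It reads the input, if there is one, and then writes the outputs.
- Suppose that the step aborts. By (★), its input is marked. There is a block from $(\sigma,1)$ to $q_f$ that reads this input.

Finally, $q_f$ has self-loops that read any unmarked letter from any channel. The system $S_{\mathcal N}$ can be constructed in exponential time.

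**Lemma 12.** *The network $\mathcal N$ is unsafe if and only if $S_{\mathcal N}$ has an accepting path.*

*Proof.* Take a violating run, marked as in Lemma 10, and follow the corresponding blocks. The counter equals the number of pending marked copies, so it stays in range. Just before the abort it equals $1$, because the aborting step consumes a marked copy and leaves none behind. In $q_f$, read the remaining copies in their channel order. Matching each write with the read of the same copy shows that this path is accepting.

Conversely, take an accepting path with matching $\mu$. It consists of a sequence of blocks, the last of which aborts, followed by unmarked reads in $q_f$. The counter ensures that the path has equally many marked writes and marked reads. The map $\mu$ sends marked writes injectively to marked reads, so *every marked read is in the image of $\mu$*.

Define the *genuine* blocks by induction along the path. A host block is genuine. A middlebox block is genuine if its read is $\mu(w)$ for a write $w$ in a genuine block. By (M1), that block occurs earlier, so the definition is well founded.

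We claim that a block that is not genuine reads an unmarked letter. If its read is outside the image of $\mu$, this was just shown. Otherwise the letter was written by an earlier block that is not genuine. By induction that block reads an unmarked letter, so by (★) it writes only unmarked letters. This proves the claim.

By (★) again, blocks that are not genuine neither change the network state nor abort. Hence the genuine blocks, taken in order, pass through a consistent sequence of network states and end with the abort.

It remains to check that they respect the FIFO discipline. Let $w_1<w_2<\cdots$ be the writes of genuine blocks on a channel $c$. By definition, the reads of genuine blocks on $c$ are exactly those $\mu(w_i)$ that lie in a block, rather than in the final loop at $q_f$. By (M2), these are $\mu(w_1)<\dots<\mu(w_j)$ for some $j\ge0$. So the $i$-th genuine read on $c$ comes after the $i$-th genuine write on $c$ and reads the same packet.

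Therefore the genuine blocks, with the marks erased, form a violating run of $\mathcal N$. ∎

**Theorem 1.** *The safety problem of progressing networks w.r.t. the FIFO semantics is decidable and HAck-complete. It is HAck-hard already for networks of depth two with one host, one three-state middlebox and three stateless middleboxes.*

*Proof.* Lemma 12 gives an exponential-time reduction from the complement of the problem to the problem of Lemma 2. Membership in HAck follows from the closure properties of this class. Hardness is Lemma 7. ∎

Under the unordered semantics, an unsafe progressing network has a violating run of polynomial length [1, Section 6.2]. Under the FIFO semantics the situation is very different.

**Corollary 1.** *The length of a shortest violating run of an unsafe network of depth two is not bounded by any multiply-recursive function of the size of the network.*

*Proof.* With such a bound, exhaustive search would decide an HAck-hard problem in multiply-recursive time. ∎

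The upper bound also gives a decidable bounded analysis for networks that are not progressing. It limits neither the length of the run nor the contents of the channels.

**Corollary 2.** *Given an arbitrary finite-state network and a number $K$, it is decidable, in HAck, whether the network has a violating FIFO run with at most $K$ state changes.*

*Proof.* Add to the states of $S_{\mathcal N}$ a counter that permits at most $K$ state-changing blocks. The first direction of Lemma 12 uses only the bound on the state changes of the given run. The run extracted in the second direction has the same state changes as the accepting path. ∎

### 4.2 FIFO Safety of Loop-Free Progressing Networks is in coNP

In this subsection and the next, the restriction on the network is a promise about the input.

**Theorem 2.** *The safety problem of loop-free progressing networks w.r.t. the FIFO semantics is coNP-complete.*

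*Proof.* Hardness is Lemma 8. For membership, take a violating run of a loop-free network of depth $K$. All copies produced in one tree of its forest have the same identifier. So each tree contains one host step and at most $|M|$ middlebox steps.

At most $K+1$ trees contain a critical step. Apply Lemma 11 to the set of all copies produced in the other trees, and omit the host steps of those trees as well. The remaining steps keep all their outputs, so they form a violating FIFO run. Its length is at most $(K+1)(|M|+1)$. Such a run can be guessed and checked in polynomial time. ∎

### 4.3 FIFO Safety of Depth-One Networks is in coNP

The *type* of a copy is the pair consisting of its channel and its packet. We show that, at depth one, only the first unmarked copy of each type needs to be tracked.

A *sparse run* is defined like a FIFO run with a marking, with two changes. First, at most two marked copies may be pending at any time. Second, an unmarked output is *suppressed*, that is, not appended to its channel, if an unmarked copy of the same type has been appended before.

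A sparse configuration records the marks, and also the set $Z$ of types for which an unmarked copy has been appended. We call that copy the *original* of its type.

**Lemma 13.** *A network of depth at most one is unsafe if and only if it has a violating sparse run.*

*Proof.* Take a violating run, marked as in Lemma 10. Build a set $X$ by scanning the unmarked copies in order of production. Put a copy in $X$ if it is produced by a step that consumes a copy in $X$, or if an earlier unmarked copy outside $X$ has the same type. By (★), Lemma 11 applies to $X$, and the result is a violating sparse run.

Conversely, we simulate a violating sparse run by a FIFO run. We maintain the following invariant.

1. The FIFO configuration has the same network state as the sparse one. Its channels are obtained from the sparse channels by inserting *extra* copies.
2. As long as no state change has occurred, every extra copy has its type in $Z$, and it is behind the original of its type if that original is still pending.

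Host steps are copied directly. To simulate a step that consumes a copy $x$, we first process the finitely many extra copies ahead of $x$, as described below, and then take the step itself. Suppressed outputs become extra copies. Their types are in $Z$ and they join the tails of their channels, so the invariant is preserved.

Let $y$ be an extra copy at the head of the channel of $x$. There are two cases.

*No state change has occurred.* Since $x$ is at the head of its sparse channel, no original is ahead of $y$. By item 2, the original of the type of $y$ has already been consumed, in the current network state. By (★), the step that consumed it was not critical and had only unmarked outputs. The types of these outputs are therefore in $Z$. Process $y$ by the same transition, and declare its outputs extra. The invariant is preserved.

*The state change has occurred.* If the middlebox aborts on $y$, we have a violating run. Otherwise process $y$ by any transition, and declare the outputs extra. Since the depth is at most one, the network state does not change.

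In both cases no new copy is placed ahead of $x$. So $x$ reaches the head after finitely many steps, and the simulation continues until an abort occurs. ∎

**Theorem 3.** *The safety problem of progressing networks of depth at most one w.r.t. the FIFO semantics is coNP-complete.*

*Proof.* Hardness is Lemma 9. For membership, let $\nu\le2|E||P|$ be the number of types. The *skeleton* of a sparse configuration is obtained by erasing its marked copies. It changes only when an original is appended or consumed, or when the network state changes. This happens at most $2\nu+1$ times in a sparse run.

A sparse configuration is determined by its skeleton and by the types and positions of at most two marked copies. A channel holds at most $\nu+2$ copies. So at most $(\nu(\nu+2)+1)^2=(\nu+1)^4$ configurations share a skeleton.

A shortest violating sparse run repeats no configuration, and hence has at most $2(\nu+1)^5$ steps. It can be guessed and checked in polynomial time, which suffices by Lemma 13. ∎

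## 5 Conclusion and Related Work

Progress makes safety decidable without any abstraction of the channels. Keeping the order of packets, however, raises the complexity from coNP-complete to HAck-complete. This increase requires forwarding loops and two state changes, and these suffice.

### 5.1 Related Work

**Stateful Network Verification.** The model, the hierarchy of middleboxes and the question answered here come from [1]. We also took from that paper the use of reflecting middleboxes as storage, and the idea of counting the packets that lead to state changes. A subsequent paper [3] develops a coarser abstraction, based on unordered channels and on middleboxes that may revert to their initial states.

**Unreliable Channels.** Finite automata with perfect FIFO channels are Turing-powerful [5]. Decidability for lossy channels is due to Abdulla and Jonsson [2], and insertion errors were studied by Cécé, Finkel and Purushothaman Iyer [6]. The hyper-Ackermannian bounds are due to Chambart and Schnoebelen [7] and to Schmitz and Schnoebelen [12]. We use these results as a black box. The channels of our networks are perfect, and our contribution is the pair of reductions in Sections 3.1 and 4.1.

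**Restricted FIFO Systems.** Reachability is decidable for flat FIFO machines, whose control graphs have no nested cycles [9], and for input-bounded runs [4]. Progressing networks satisfy neither restriction: a single state can carry many self-loops, and arbitrary words can be sent on a channel. De Boer et al. [8] prove decidability results for actors with FIFO mailboxes that are stateless, or bounded in number with read-only state. Those fragments do not allow the state updates on which our lower bound depends.

### 5.2 Future Work

**Deterministic Middleboxes.** The reduction of Section 3.1 uses the nondeterminism permitted by the model of [1] to choose the transitions of the simulated system. For deterministic progressing middleboxes, Theorem 1 gives decidability and Lemma 8 gives coNP-hardness. We do not determine the exact complexity of this subclass.

**Standard Middleboxes.** The coNP lower bound of [1] can be obtained with stateless middleboxes and learning switches alone. It would be interesting to know whether these also suffice for the lower bound of Theorem 1.
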